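\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\WA}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lk}{\mathfrak{k}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Sc}{\mathbb{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Basic Cyclic Cohomology of the Weyl--Clifford Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $\osp$-basic Hochschild and cyclic cohomology of the Weyl--Clifford algebra $\WA_{2n|q}$ for all $n$ and $q$. It is free of rank one over the invariant polynomials on the even part of $\osp$, with an explicit generator of degree $2n+4n\lfloor q/2\rfloor$. For $q=0$ the generator is the known $\mathfrak{sp}_{2n}$-basic cocycle on the Weyl algebra.

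It follows that the generator of $HH^{2n}(\WA_{2n|q})$ has an $\osp$-basic representative if and only if $n=0$ or $q\le1$. This settles a problem left open by Willwacher. We also determine the associated characteristic classes in all degrees.
\end{abstract}
\maketitle

\section{Introduction and Notations}
Let $V$ be the complex superspace with even basis $\xi_1,\dots,\xi_{2n}$ and odd basis $c_1,\dots,c_q$. Equip it with the standard super-symplectic form, $\omega(\xi_{2i-1},\xi_{2i})=1$ and $\omega(c_i,c_j)=\delta_{ij}$. The Weyl--Clifford algebra $\WA=\WA_{2n|q}$ is generated by $V$ with relations $[v,v']=\omega(v,v')$. We identify it with $S(V)$, equipped with the Moyal product. The quadratic polynomials form the Lie superalgebra
\[
\g=\osp_{2n|q},\qquad \g_0=\mathfrak{sp}_{2n}\oplus\mathfrak{so}_q .
\]

Let $C^\bullet=C^\bullet(\WA,\WA^*)$ be the normalized Hochschild complex, with the operators $d$, $B$, $\iota_f$ recalled in the appendix. For a graded $\C[u]$-module $W$, where $u$ has degree $2$, the cyclic complex is $C^\bullet\otimes W$ with differential $d+uB$. Thus a cyclic cochain has finitely many components. Hochschild, cyclic and periodic cyclic cohomology correspond to $W=\C$, $\C[u]$ and $\C[u^{\pm1}]$. For a subalgebra $\lk\subset\g$, a cochain is \emph{$\lk$-basic} if it is $\lk$-invariant and killed by all $\iota_X$, $X\in\lk$. We write $HC_W^\bullet(\WA,\lk)$ for the cohomology of the basic subcomplex, and $HH^\bullet(\WA,\lk)$ when $W=\C$. Basic cocycles are the ones that can be globalized by formal geometry with structure algebra $\lk$.

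The Hochschild cohomology of $\WA$ is one-dimensional and sits in degree $2n$. For $q=0$, Feigin, Felder and Shoikhet (FFS) \cite{FFS} represented it by an $\mathfrak{sp}_{2n}$-basic cocycle. Willwacher \cite{W}, and independently Pflaum, Posthuma and Tang \cite{PPT}, extended this to a basic cyclic cocycle. For $q>0$ there is a $\g_0$-basic cocycle due to Engeli \cite{E}, which is not $\g$-invariant in general. For this reason Amabel \cite{A} reduces the structure group to its even part in her index theorem for supermanifolds. Willwacher \cite[Appendix E]{W} wrote down an ``improper'' $\g$-basic cyclic cocycle, with infinitely many components, and left open whether a $\g$-basic Hochschild representative exists.

We determine all $\g$-basic classes. Put $m=\lfloor q/2\rfloor$. Let $\pm\alpha_1,\dots,\pm\alpha_n$ and $\pm\beta_1,\dots,\pm\beta_m$ be the nonzero weights of the even and the odd part of $V$. Let $J=\C[\g_0]^{\g_0}$, with linear functions in cohomological degree $2$, and
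\[
R=\prod_{i=1}^n\prod_{j=1}^m(\alpha_i^2-\beta_j^2)\in J .
\]
The $\g_0$-basic theory is a routine matter.

\begin{prop}\label{prop:even}
There is a $\g_0$-basic cyclic cocycle $\tau$ of degree $2n$ such that $HC_W^\bullet(\WA,\g_0)=J\tau\otimes W$ and $HC^\bullet_W(\WA)=\tau\otimes W$. The map from the former to the latter is evaluation $J\to\C$ at $0$.
\end{prop}

Our main result is the following.

\begin{thm}\label{thm:main}
For all $n$, $q$ and $W$, the map $HC_W^\bullet(\WA,\g)\to HC_W^\bullet(\WA,\g_0)$ is injective, and its image is
\[
R\cdot J\tau\otimes W .
\]
In particular $HH^\bullet(\WA,\g)$ is a free $J$-module of rank one, on a generator of degree $2n+4nm$. Formula \eqref{eq:tauR} below gives a $\g$-basic cyclic cocycle $\tau^R$ whose class is a nonzero multiple of $R\tau$.
\end{thm}

The case $q=0$ contains \cite[Theorem 2]{W}, and adds that the cocycle found there generates all basic classes. In general we get a sharp dichotomy.

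\begin{cor}\label{cor:main}
If $n=0$ or $q\le1$, every class in $HC_W^\bullet(\WA)$ has a $\g$-basic representative. If $n\geq1$ and $q\geq2$, no nonzero class has one. In fact every $\g$-invariant Hochschild or cyclic cocycle is then a coboundary.
\end{cor}

The second result extends \cite[Theorem 3]{W} to all $q$, all basic classes and all degrees. The notation is explained in Section \ref{sec:char}.

\begin{thm}\label{thm:char}
Let $P\in RJ$ be a homogeneous polynomial of degree $l$, and let $\phi=\sum_k\phi_{2k}u^{n+l-k}$ be a $\g$-basic cyclic cocycle in the class $P\tau$. Put $\phi_{2k}=0$ for $k>n+l$. Then for all $k\ge0$ and $r\geq1$
\[
[ev_1(\phi^r_{2k})]=\pm\bigl[\chi\bigl((P\,\hat A\,Ch_{Cl}\,Ch)_k\bigr)\bigr]\in H^{2k}(\mathfrak{gl}_r(\WA),\g\oplus\mathfrak{gl}_r).
\]
\end{thm}

\begin{rem}
Several ingredients are borrowed. The map $\Phi$ of Section \ref{sec:koszul} goes back to Shoikhet \cite{Sh} and FFS; see also \cite{GLX} and \cite[Appendix E]{W}. The list of $\osp$-invariant tensors is due to Sergeev \cite{S1} and Lehrer and Zhang \cite{LZ}. The ideal $RJ$ is familiar from Sergeev's Chevalley theorem \cite{S2}. Lemma \ref{lem:edges} is a relative of the non-vanishing of Pieri maps \cite{SW}. For $q=0$, Theorem \ref{thm:char} is a form of the local Riemann--Roch theorem \cite{FT,BNT}, and our Weil algebra argument follows the spirit of \cite{BNT}. The main new step is Proposition \ref{prop:key}. It is needed because taking $\g$-invariants is not exact when $n\ge1$ and $q\ge2$.
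\end{rem}

\subsection{Structure of the paper}
Section \ref{sec:koszul} replaces the Hochschild complex by a Koszul complex, compatibly with $\g$. Section \ref{sec:osp} computes the invariant cohomology of that complex and proves Theorem \ref{thm:main}, except for the formula, which is the subject of Section \ref{sec:formula}. Theorem \ref{thm:char} is proved in Section \ref{sec:char}.

Formulas are written for even elements and are applied after extending scalars to a Grassmann algebra. This fixes the Koszul signs. Invariants of either parity are allowed.

\section{Reduction to a Koszul complex}\label{sec:koszul}
\subsection{The FFS map}
Let $\Omega=S(V)\otimes\Lambda(V)$ be the algebra of polynomial forms, with de Rham differential $\dd$. We use exponentials $e^v$, $v\in V$, as generating functions, so that the Moyal product is $e^v\star e^{v'}=e^{\omega(v,v')/2}e^{v+v'}$. The Poisson boundary operator is
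\[
\partial(e^v\,\dd v_1\cdots \dd v_k)=\sum_{j}(-1)^{j-1}\omega(v,v_j)\,e^v\,\dd v_1\cdots\widehat{\dd v_j}\cdots \dd v_k .
\]
Let $g$ be the odd $1$-periodic function with $g(s)=\frac12-s$ on $(0,1)$. Define a $\g$-equivariant map $\Phi$ from Hochschild chains to $\Omega$ by
\[
\Phi(e^{v_0}\otimes\dots\otimes e^{v_k})=\Bigl(\int_{0=s_0<s_1<\dots<s_k<1}G(s)\,ds\Bigr)\,e^{v}\,\dd v_1\cdots\dd v_k,
\]
where $v=v_0+\dots+v_k$ and $G(s)=\exp\sum_{i<j}g(s_j-s_i)\,\omega(v_i,v_j)$.

\begin{lemma}\label{lem:Phi}
We have $\Phi\bb=\partial\Phi$ and $\Phi\BB=\dd\Phi$, and $\Phi\jj_f=\dd f\wedge\Phi$ for $f$ of degree at most two. Moreover $\Phi$ is a $\g$-equivariant homotopy equivalence for the differentials $\bb$ and $\partial$.
\end{lemma}
\begin{proof}
Put $s_{k+1}=1$ and let $I_j$ be the integral of $G$ over the face $s_j=s_{j+1}$. On this face $G$ contains the Moyal factor of the $j$-th term of $\bb$. Collecting terms, the value of $\Phi\bb$ on $e^{v_0}\otimes\dots\otimes e^{v_k}$ is
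\[
\sum_{j=1}^k(-1)^j(I_j-I_{j-1})\,e^v\,\dd v_1\cdots\widehat{\dd v_j}\cdots \dd v_k .
\]
Since $\partial G/\partial s_j=\omega(v_j,v)G$, we have $I_j-I_{j-1}=\omega(v_j,v)\int G$. This is the first identity.

The simplices occurring in $\Phi\BB$ fill the space of $k+1$ cyclically ordered points on $\mathbb R/\mathbb Z$. The function $G$ is rotation invariant, so the result is $(\int G)\,e^v\,\dd v_0\cdots\dd v_k$. This is the second identity.

Applying $\jj_{e^w}$ multiplies the integrand from the left by
\[
e^w\,\dd w\int_0^1\exp\Bigl(\sum_i g(s-s_i)\,\omega(v_i,w)\Bigr)ds .
\]
As $\int_0^1g=0$, this equals $\dd(e^w)$ up to second order in $w$. The third identity follows.

Finally, filter both complexes by total polynomial degree. The associated graded of $\Phi$ is the Hochschild--Kostant--Rosenberg map for $S(V)$. In each degree its cone is a finite acyclic complex of polynomial functors of $V$. Such functors form a semisimple category, so the cone has a natural contraction $h_0$. On the cone of $\Phi$, the commutator of the differential with $h_0$ is the identity plus an operator lowering the filtration. Hence it is invertible, and the cone is equivariantly contractible.
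\end{proof}

\subsection{The Koszul complex}
Let $K$ be the dual of $\Omega$. We denote the transposes of $\partial$, $\dd$, $\dd X\wedge$ by $D$, $B$, $\iota_X$. Its degree $b$ part is $K^b=\prod_aK^{a,b}$, where $K^{a,b}$ is dual to $S^aV\otimes\Lambda^bV$.

Let $E$ be $V$ with reversed parity. It has dimension $q|2n$ and a supersymmetric form $(\,,)$, with an orthonormal even basis $e_1,\dots,e_q$ corresponding to the $c_i$. We have $\g\cong\g^*\cong\Lambda^2E$ and $K^{a,b}\cong S^bE\otimes\Lambda^aE$. We view $K^{a,b}$ as the polynomials of degree $a$ in an odd point $y$ of $E$ and of degree $b$ in an even point $\eta$ of $E$. Up to a sign depending on the degree,
\[
D=\text{multiplication by }(y,\eta).
\]

So $K$ is a tensor product of Koszul complexes in one pair of variables. Its cohomology is one-dimensional and is detected by evaluation on the cycle
\[
z=c_1\cdots c_q\,\dd\xi_1\cdots\dd\xi_{2n}.
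\]
It is represented by the functional $\tau^0\in K^{q,2n}$ that extracts the coefficient of $z$. Write $\gamma_i=(y,e_i)$, and let $\eta'$ be the component of $\eta$ in the odd part of $E$. Then $\tau^0$ is a nonzero multiple of $\gamma_1\cdots\gamma_q(\eta',\eta')^n$. For $X\in\g_0$ we have $\iota_X\tau^0=0$ and $\dd X\wedge z=0$.

Let $\varpi$ be the constant $\g$-invariant two-form given by $\omega^{-1}$. By the formula for $\partial$ we can normalize it so that $\partial\varpi-\varpi\partial=\dd$. Let $\Lambda$ be the transpose of $\varpi\wedge$. It commutes with $B$ and all $\iota_X$, and therefore
\begin{equation}\label{eq:conj}
(D+uB)\,e^{u\Lambda}=e^{u\Lambda}D .
\end{equation}
We put
\[
\tau=\Phi^*e^{u\Lambda}\tau^0 .
\]
This is a $\g_0$-basic cyclic cocycle. For $q=0$ it is the cocycle of \cite{W}, up to the sign convention for $u$.

\subsection{The Cartan model}
Let $\lk$ be $\g$ or $\g_0$. For $M=C^\bullet$ or $M=K$, the Cartan complex $M_\lk=(S\lk^*\otimes M)^\lk$ consists of the equivariant polynomials in $X\in\lk$ with values in $M$. Its Hochschild differential is $d+\iota_X$, respectively $D+\iota_X$. In the cyclic case one adds $uB$.

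Choose a basis of $\lk$, with coordinates $X^\gamma$ and contractions $\iota_\gamma$. Let $pr:\WA/\C\to\lk$ be the equivariant projection to the quadratic part, followed for $\lk=\g_0$ by the projection to $\g_0$. Let $\vartheta^\gamma$ be the transpose of
\[
f_0\otimes f_1\otimes\dots\otimes f_k\mapsto X^\gamma(pr f_1)\,f_0\otimes f_2\otimes\dots\otimes f_k .
\]
Directly from the definitions, $\vartheta^\gamma\iota_\delta+\iota_\delta\vartheta^\gamma=\delta^\gamma_\delta$. Put $N=\sum\vartheta^\gamma\iota_\gamma$. Then $\iota_\gamma N=(N+1)\iota_\gamma$, and induction on $b$ gives $N(N-1)\cdots(N-b)=0$ on $C^b$. On $S^k\lk^*\otimes C^\bullet$ with $k\geq1$ we may therefore define the equivariant operator
\[
h=\sum_\gamma\frac{\partial}{\partial X^\gamma}\,\vartheta^\gamma\,(k+N)^{-1}.
\]

\begin{lemma}\label{lem:cartan}
The inclusion of the $\lk$-basic cochains into $C^\bullet_\lk$ and the map $\Phi^*:K_\lk\to C^\bullet_\lk$ are quasi-isomorphisms. They induce, compatibly with restriction from $\g$ to $\g_0$,
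\[
HC^\bullet_W(\WA,\lk)\cong H^\bullet(K_\lk,D+\iota_X)\otimes W .
\]
\end{lemma}
\begin{proof}
The first claim is Cartan's theorem (cf.\ \cite{GS}); we give the proof since the $\vartheta^\gamma$ do not anticommute. The anticommutator of $\iota_X$ with $\sum\vartheta^\gamma\partial/\partial X^\gamma$ is $k+N$. So $x=\iota_Xhx$ whenever $k\ge1$ and $\iota_Xx=0$. Hence the $\iota_X$-cohomology of the first quadrant double complex $C_\lk^\bullet$ is concentrated in $k=0$, where it is the basic subcomplex.

By Lemma \ref{lem:Phi}, $\Phi^*$ is a map of double complexes and a homotopy equivalence on $(S^k\lk^*\otimes-)^\lk$ for each $k$. This gives the second claim.

Both maps commute with $B$, and all complexes are bounded below. So they remain quasi-isomorphisms after tensoring with $W$ and adding $uB$. Now apply \eqref{eq:conj}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:even}]
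The algebra $\g_0$ acts semisimply, so $H^\bullet(K_{\g_0})=J\tau^0$. The class of a cocycle $x$ is $P\tau^0$ with $P(X)=x(X)(z)$. Forgetting basicness amounts to putting $X=0$.
\end{proof}

\section{The orthosymplectic case}\label{sec:osp}
\subsection{Invariant tensors}
Call a partition $\mu$ \emph{admissible} if $\mu_{q+1}\le 2n$ and one of the following holds:
\begin{itemize}
\item all parts are even (\emph{even type});
\item $q\geq1$, the parts $\mu_1,\dots,\mu_q$ are odd and larger than $2n$, and all other parts are even (\emph{odd type}).
\end{itemize}
We write $[\mu]$ for the irreducible module of the symmetric group, $\Sc_\mu$ for the Schur functor, and $\epsilon_i$ for a box in row $i$. Recall that $\Sc_\mu E=0$ if $\mu_{q+1}>2n$. We use the following result, which is classical if $n=0$ or $q=0$.

\begin{thm}[Sergeev \cite{S1}, Lehrer--Zhang {\cite[Section 5]{LZ}}]\label{thm:LZ}
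As a module over $S_\ell$, the space $T_\ell=(E^{\otimes\ell})^\g$ is the sum of the $[\mu]$ over all admissible partitions $\mu$ of $\ell$, each taken once. The part of even type is spanned by the permutations of the tensor powers of the invariant form $\mathbf g\in E\otimes E$. The part of odd type changes sign under the reflections in $O(q)$.
\end{thm}

Thus $T_\ell$ has a basis $v_U$ in Young's orthogonal form (see the appendix), indexed by the standard tableaux $U$ of admissible shape.

\begin{lemma}\label{lem:raise}
Let $\mu$ and $\mu+2\epsilon_i$ be admissible, and let $x,x'$ be the two added boxes. There is a constant $\lambda\ne0$ such that, for all $U$ of shape $\mu$, the component of $v_U\otimes\mathbf g$ in $[\mu+2\epsilon_i]$ is $\lambda\,v_{Uxx'}$.
\end{lemma}
\begin{proof}
By $S_\ell$-equivariance only $\lambda\neq0$ needs proof. Let $p\in\C[S_{\ell+1}]$ be the central idempotent of $\mu+\epsilon_i$. The invariant $p(v_U\otimes\mathbf g)$ has the same type as $\mu$. By parity it lies in $[\mu+2\epsilon_i]$, and it is the component in question.

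Contracting its last two factors gives the partial supertrace of $p$, applied to $v_U$. This partial supertrace is a central element of $\C[S_\ell]$ that depends polynomially on the superdimension $t=q-2n$. For purely even $E$ of large dimension it acts on $[\mu]$ by $\dim\Sc_{\mu+\epsilon_i}E/\dim\Sc_\mu E$, up to a positive factor independent of $t$. By the hook content formula it therefore acts, for every $E$, by a positive multiple of
\[
t+\mu_i+1-i .
\]

Let $\mu$ be of odd type. If $i\le q$, then $\mu_i>2n$ and this number is positive. If $i>q$, then $\mu_i\le2n-2$ and it is negative. So $\lambda\neq0$.

For even type, first take $E$ purely even of large dimension. Then the number is positive, and the even type part of $T_\ell$ is the permutation module on perfect matchings. For general $E$ the even type part is a quotient of this module, compatibly with $\otimes\,\mathbf g$, and the quotient map is injective on admissible shapes.
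\end{proof}

\subsection{The claim}
Call a partition $\nu$ \emph{large} if it is admissible and $\nu_{q-1}\ge2n$. The second condition is void for $q\le1$ and automatic for odd type. Put $K_\nu=(\Sc_\nu E\otimes K)^\g$.

Since $D\iota_X+\iota_XD$ is the action of $X$ up to sign, $\g$ acts trivially on $H^\bullet(K)$. So evaluation on $z$ sends cocycles of $K_\nu$ to $(\Sc_\nu E)^\g$.

\begin{prop}\label{prop:key}
The complex $(K_\nu,D)$ is acyclic unless $\nu$ is large. If $\nu$ is large, its cohomology is concentrated in bidegree $(a,b)=(q,2n)$, and evaluation on $z$ maps it isomorphically onto the line $(\Sc_\nu E)^\g$.
\end{prop}

\subsection{The proof of Proposition \ref{prop:key}}
Fix a standard tableau $U$ of shape $\nu$. We realize $K_\nu^{a,b}$ inside $T_{|\nu|+b+a}$. It consists of those combinations of basis vectors with tableau beginning with $U$ that are symmetric in the next $b$ factors and alternating in the last $a$ factors. By Pieri's rule it has one basis vector for each chain $\nu\subset\kappa\subset\mu$ in which $\kappa/\nu$ is a horizontal strip of size $b$, $\mu/\kappa$ is a vertical strip of size $a$, and $\mu$ is admissible.

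The differential preserves the type of $\mu$, so we fix the type. Put $\pi_i=1$ if the type is odd and $i\le q$, and $\pi_i=0$ otherwise. Then $\mu$ is determined by $\kappa$, since $\mu_i$ is the element of $\{\kappa_i,\kappa_i+1\}$ of parity $\pi_i$. In particular
\begin{equation}\label{eq:a}
a=\#\{i:\kappa_i\not\equiv\pi_i \bmod 2\}.
\end{equation}
The $\kappa_i$ range independently over intervals $I_i$. With $\nu_0=\infty$ these are $I_i=[\nu_i,\nu_{i-1}]$, except that
\[
I_{q+1}=[\nu_{q+1},\min(\nu_q,2n)],\qquad\text{and in odd type}\quad I_q=[\max(\nu_q,2n),\nu_{q-1}].
\]
The basis vector belonging to $\kappa$ is
\[
w_\kappa=\sum_{H,Y}\sigma_H\,\rho_Y\,v_{UHY}.
\]
Here $H$ and $Y$ run over the standard fillings of $\kappa/\nu$ and $\mu/\kappa$, and $(\sigma_H)$ and $(\rho_Y)$ are the symmetric and the alternating vector of these strips. All $\sigma_H$ and $\rho_Y$ are nonzero, as recalled in the appendix.

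\begin{lemma}\label{lem:edges}
The vector $Dw_\kappa$ is a linear combination of the $w_{\kappa+\epsilon_i}$ with $\kappa_i\equiv\pi_i$ and $\kappa_i+1\in I_i$. Each of them occurs with nonzero coefficient.
\end{lemma}
\begin{proof}
Up to a nonzero factor, $Dw_\kappa$ is obtained as follows. Form $w_\kappa\otimes\mathbf g$, and move the first factor of $\mathbf g$ to the left of the $a$ alternating factors by a product $s$ of $a$ simple transpositions. Then symmetrize and alternate. So only shapes $\kappa+\epsilon_i$ can occur. Since $a$ increases, \eqref{eq:a} forces $\kappa_i\equiv\pi_i$.

For such an $i$ we have $\mu_i=\kappa_i$, and the shape belonging to $\kappa'=\kappa+\epsilon_i$ is $\mu'=\mu+2\epsilon_i$. Let $x,x'$ be the two new boxes. Symmetrization and alternation are orthogonal projections fixing $w_{\kappa'}$. So we must show that $\langle w_{\kappa'},s(w_\kappa\otimes\mathbf g)\rangle\ne0$. By Lemma \ref{lem:raise} this number is
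\[
\lambda\sum_{H,Y}\sigma_H\rho_Y\,\langle w_{\kappa'},s\,v_{UHYxx'}\rangle,\qquad\lambda\neq0 .
\]

In every tableau occurring in $w_{\kappa'}$, the box $x$ precedes the boxes of $\mu/\kappa$. To reach such a tableau from $UHYxx'$, each of the $a$ transpositions must move $x$ one step. So only $UHxYx'$ contributes. Its coefficient in $s\,v_{UHYxx'}$ is
\[
\zeta=\prod_{x''\in\mu/\kappa}\sqrt{1-(c(x)-c(x''))^{-2}},
\]
where $c$ denotes the content. Both $UHYxx'$ and $UHxYx'$ are standard. Hence $x$ is incomparable with each $x''$, their contents differ by at least $2$, and $\zeta\ne0$.

With $\sigma',\rho'$ the coefficients of $w_{\kappa'}$, our number is therefore
\[
\lambda\,\zeta\,\Bigl(\sum_H\sigma_H\sigma'_{Hx}\Bigr)\Bigl(\sum_Y\rho_Y\rho'_{Yx'}\Bigr).
\]
The vector $(\sigma'_{Hx})_H$ is nonzero and symmetric, so it is a nonzero multiple of the real vector $(\sigma_H)_H$. Likewise $(\rho'_{Yx'})_Y$ is a nonzero multiple of $(\rho_Y)_Y$. Thus no factor vanishes.
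\end{proof}

Cut each interval $I_i$ into the pairs $\{k,k+1\}\subset I_i$ with $k\equiv\pi_i$, and the remaining singletons. By Lemma \ref{lem:edges} the complex is a direct sum of subcomplexes, one for each choice of a piece in every row. If the piece in some row $i$ is a pair, the subcomplex is the cone of the bijection that raises $\kappa_i$, so it is acyclic. Hence the cohomology has a basis given by the $\kappa$ for which every $\kappa_i$ is a singleton. This means that
\begin{center}
$\kappa_i$ is the lower end of $I_i$ and $\kappa_i\not\equiv\pi_i$,\quad or\quad the upper end and $\kappa_i\equiv\pi_i$.
\end{center}

For $i\ge q+2$ a singleton exists only if $\nu_i$ is odd or $\nu_{i-1}$ is even. Since $\nu_i=0$ for large $i$, descending induction shows that $\nu_{q+1},\nu_{q+2},\dots$ are even and $\kappa_i=\nu_{i-1}$ for $i\geq q+2$. In row $q+1$ we then need $\kappa_{q+1}=\min(\nu_q,2n)$ to be even and at least $\nu_{q+1}$. The interval $I_1$ has no upper end if $q\geq1$, so the first $q$ rows are determined by ascending induction.

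\emph{If $\mu$ is of even type}, we find that $\kappa_i=\nu_i$ is odd for $i\le q$. The condition in row $q+1$ then says $\nu_q>2n\geq\nu_{q+1}$. So $\nu$ is admissible of odd type, or admissible of even type if $q=0$.

\emph{If $\mu$ is of odd type}, we find that $\kappa_i=\nu_i$ is even for $i<q$, and that $\kappa_q=\max(\nu_q,2n)$ is even and at most $\nu_{q-1}$. Together with row $q+1$ this says that $\nu$ is large of even type.

In both cases $\kappa$ is unique, $b=|\kappa|-|\nu|=2n$, and $a=q$ by \eqref{eq:a}. So $H^\bullet(K_\nu)$ is a line in bidegree $(q,2n)$ if $\nu$ is large, and is zero otherwise.

It remains to show that evaluation on $z$ is nonzero on this line. The values on $z$ of the cocycles in $(E^{\otimes\ell}\otimes K)^\g$ form subspaces of the $T_\ell$ that are stable under permutations and under $\otimes\,\mathbf g$. By Lemma \ref{lem:raise} it is enough to treat the two minimal large shapes, $((2n+1)^q)$ and $((2n)^{q-1})$.

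By Cauchy's formula, an element of $K_{(e^p)}$ is the same as a $\g$-invariant $K$-valued polynomial in even points $w_1,\dots,w_p$ of $E$ that transforms under $GL_p$ by $\det^e$. Let $\Delta$ denote the Gram determinant.

\emph{The shape $((2n+1)^q)$.} Take
\[
\Delta(w_1,\dots,w_q,\eta)^n\,(y,w_1)\cdots(y,w_q).
\]
Its product with $(y,\eta)$ transforms by $\det^{2n+1}$ under $GL_{q+1}$. It vanishes because $\Sc_{((2n+1)^{q+1})}E=0$. So we have a cocycle. At $w_i=e_i$ it equals $(\eta',\eta')^n\gamma_1\cdots\gamma_q$, which is nonzero on $z$.

\emph{The shape $((2n)^{q-1})$, for $q\geq1$.} Take
\begin{equation}\label{eq:Psi}
\Psi=\Delta(w_1,\dots,w_{q-1},\eta)^{n-1/2}\,(y,w_1)\cdots(y,w_{q-1})\,(y,\eta),
\end{equation}
with the square root equal to $1$ at $(e_1,\dots,e_q)$. We claim that $\Psi$ is a polynomial. Write $w_q=\eta$. The shape $((2n+1)^q)$ is admissible and occurs in $\Sc_{((2n)^q)}\otimes\Lambda^q$. So there is a nonzero invariant polynomial in $w_1,\dots,w_q,y$, of degree $q$ in $y$, that transforms under $GL_q$ by $\det^{2n}$. Its value at $w_i=e_i$ is an $\mathfrak{sp}_{2n}$-invariant polynomial in $y$, hence a multiple of $\gamma_1\cdots\gamma_q$. Since $\g\oplus\mathfrak{gl}_q$ spans the tangent space of $E^q$ at this point, the polynomial is a nonzero multiple of $\Psi$ nearby. This proves the claim.

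The factor $(y,\eta)$ is odd, so $D\Psi=0$. At $w_i=e_i$, $i<q$, with $\eta_q=(\eta,e_q)$, we have
\[
\Psi=\bigl(\eta_q^2+(\eta',\eta')\bigr)^{n-1/2}\,\gamma_1\cdots\gamma_{q-1}\,(y,\eta).
\]
The coefficient of $\gamma_1\cdots\gamma_q(\eta',\eta')^n$ is $\pm\binom{n-1/2}{n}\ne0$. This completes the proof of Proposition \ref{prop:key}. \qed

\subsection{The proof of Theorem \ref{thm:main}}
By Littlewood's formula, $S^k\g^*=S^k(\Lambda^2E)$ is the sum of the $\Sc_\nu E$ over the partitions $\nu$ of $2k$ with even columns. Let $\mathcal I\subset\C[\g]^\g$ be the sum of the lines $(\Sc_\nu E)^\g$ for the large such $\nu$.

By Proposition \ref{prop:key}, the $D$-cohomology of $K_\g$ is concentrated in $b=2n$ and is identified with $\mathcal I$ by evaluation on $z$. So the spectral sequence of the double complex degenerates, and $H^\bullet(K_\g)\cong\mathcal I$. By the proof of Proposition \ref{prop:even}, the map to $H^\bullet(K_{\g_0})=J\tau^0$ is restriction of polynomials from $\g$ to $\g_0$. In view of Lemma \ref{lem:cartan}, it remains to prove the following.

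\begin{lemma}\label{lem:ideal}
Restriction to $\g_0$ maps $\mathcal I$ isomorphically onto $RJ$.
\end{lemma}
\begin{proof}
Let $\mathfrak t\subset\g_0$ be a Cartan subalgebra. For generic $X\in\mathfrak t$ we have $\g=\mathfrak t+[\g,X]$. So an invariant polynomial is determined by its restriction to $\mathfrak t$.

Next we show that the image lies in $RJ$. We may assume $n\ge1$ and $q\ge2$. Let $P\in(\Sc_\nu E)^\g$ with $\nu$ large, and let $E'\subset E$ be a nondegenerate subspace of dimension $q-2\,|\,2n-2$. Then $\Sc_\nu E'=0$, so $P$ vanishes on $\osp(E')$, and hence on $\{\alpha_1=\beta_1=0\}\subset\mathfrak t$. The invariant $P^2$ is of even type, so by Theorem \ref{thm:LZ} it is a polynomial in the supertraces of the powers of $X$. On $\mathfrak t$ these are multiples of $\sum\alpha_i^{2k}-\sum\beta_j^{2k}$. On the hyperplane $\alpha_1=\beta_1$ they do not depend on $\alpha_1$. So $P$ vanishes on this hyperplane, and by Weyl group invariance it is divisible by $R$.

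Finally we count dimensions. Write $\nu=(\rho_1,\rho_1,\rho_2,\rho_2,\dots)$, so that $k=|\rho|$. It is large of even type exactly when all $\rho_i$ are even and $\rho_m\ge2n\ge\rho_{m+1}$. The generating function of these $\rho$ is
\[
\frac{x^{2nm}}{\prod_{i=1}^n(1-x^{2i})\prod_{j=1}^m(1-x^{2j})}.
\]
Odd type occurs only for $q=2m>0$. It is obtained by adding $1$ to $\rho_1,\dots,\rho_m$, which multiplies the generating function by $x^m$. The total is the Poincar\'e series of $RJ$, the factor $x^m$ accounting for the Pfaffian of $\mathfrak{so}_{2m}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $n=0$ or $q\le1$, then $R=1$. Otherwise the empty partition is not large, so $K^\g$ is acyclic. By Lemma \ref{lem:Phi} so is $(C^\bullet)^\g$. As it is bounded below, $(C^\bullet)^\g\otimes W$ is acyclic for $d+uB$ as well.
\end{proof}

\section{The formula for the generator}\label{sec:formula}
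Let first $q=2m+1$. Regard $X\in\g\cong\Lambda^2E$ as a constant bivector on $E$. With $\Psi$ as in \eqref{eq:Psi}, put
\[
\Theta(X)=\Bigl(\sum_{i=1}^mX\Bigl(\frac{\partial}{\partial w_{2i-1}},\frac{\partial}{\partial w_{2i}}\Bigr)\Bigr)^{2nm}\Psi\ \in\ (S^{2nm}\g^*\otimes K^{q,2n})^\g .
\]
For $q=2m$, start from the element $\Theta$ for $q+1$. Restrict $X$ to $\osp_{2n|q}$, put $(\eta,e_{q+1})=0$, and take the coefficient of $\gamma_{q+1}$. We again call the result $\Theta$.

\begin{lemma}
We have $D\Theta=0$ and $\iota_X\Theta=0$. On $\g_0$ the polynomial $\Theta(X)(z)$ is a nonzero multiple of $R$.
\end{lemma}
\begin{proof}
The passage from $2m+1$ to $2m$ commutes with $D$, $\iota_X$ and evaluation on $z$ up to sign, and it does not change $R$. So let $q$ be odd. Then $D\Theta=0$ because $D\Psi=0$.

The invariant $\iota_X\Theta$ lies in $S^{2nm+1}\g^*\otimes K^{q-1,2n-1}$. Its tensor degree $q(2n+1)$ is odd, so the only admissible shape is $\mu=((2n+1)^q)$. Consider a chain $\nu\subset\kappa\subset\mu$ contributing to it. As $\nu$ has even columns, $\nu_q=0$. As $\mu/\kappa$ is a vertical strip, $\kappa_q\ge2n$. This contradicts $|\kappa/\nu|=2n-1$. Hence $\iota_X\Theta=0$.

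The polynomial $\Psi(z)$ in $w_1,\dots,w_{2m}$ is nonzero and $Sp_{2m}$-invariant. By the first fundamental theorem for $Sp_{2m}$, the $k$-th powers of the operators $\sum_i X(\partial_{w_{2i-1}},\partial_{w_{2i}})$ span the $Sp_{2m}$-invariant constant coefficient operators of order $2k$. So $\Theta(X)(z)$ is a nonzero element of $\mathcal I$ of degree $2nm$. Now use Lemma \ref{lem:ideal}.
\end{proof}

Let $x\in C_\g^\bullet[u]$ have degree $k\geq1$ in $X$ and be killed by both $\iota_X$ and $d+uB$. Then $x=\iota_Xhx$, so $x$ is cohomologous to $-(d+uB)hx$. This element has degree $k-1$ and is again killed by both operators. Starting from $\Phi^*e^{u\Lambda}\Theta$, we arrive at the $\g$-basic cyclic cocycle
\begin{equation}\label{eq:tauR}
\tau^R=\bigl(-(d+uB)h\bigr)^{2nm}\,\Phi^*e^{u\Lambda}\Theta .
\end{equation}
Its class is a nonzero multiple of $R\tau$. This finishes the proof of Theorem \ref{thm:main}.

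For $q=1$ no homotopy is needed. The $\osp_{2n|1}$-basic Hochschild cocycle is simply
\[
\Phi^*\bigl((\eta,\eta)^{n-1/2}\,(y,\eta)\bigr).
\]
For $q=0$ the recipe returns a multiple of $\Phi^*e^{u\Lambda}(\eta,\eta)^n$, that is, of $\tau$.

\section{Characteristic classes}\label{sec:char}
\subsection{Lie algebra cohomology}
Let $L=\mathfrak{gl}_r(\WA)$ and $\h=\g\oplus\mathfrak{gl}_r$. Composing a $\g$-basic cochain $\phi$ with the trace map
\[
f_0M_0\otimes\dots\otimes f_kM_k\mapsto\tr(M_0\cdots M_k)\,f_0\otimes\dots\otimes f_k
\]
gives an $\h$-basic cochain $\phi^r$. Let $\theta\in C^1(L)\otimes L$ be the tautological flat connection, and put $ev_1(\phi^r)=\phi^r(e^{\jj_\theta}1)$. Up to a sign in each degree, this is the antisymmetrization of $\phi^r(1\otimes-)$.

Let $\theta_0$ be the image of $\theta$ under an $\h$-equivariant projection $L\to\h$, and let $F_0$ be its curvature. The Chern--Weil map sends an invariant polynomial $Q$ on $\h$ to $\chi(Q)=Q(F_0)$.

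For $X=X'+X''\in\mathfrak{sp}_{2n}\oplus\mathfrak{so}_q$ and $M\in\mathfrak{gl}_r$ put
\[
\hat A=\prod_{i=1}^n\frac{\alpha_i/2}{\sinh(\alpha_i/2)},\qquad Ch_{Cl}=\int e^{X''},\qquad Ch=\tr e^M .
\]
Here the exponential of $X''$ is taken in the Clifford algebra, and $\int$ is the coefficient of $c_1\cdots c_q$. So $Ch_{Cl}$ is a multiple of $\prod_j2\sinh(\beta_j/2)$ for even $q$, and is zero for odd $q$. If $P\in RJ$, then by Lemma \ref{lem:ideal} each homogeneous component $(P\hat A\,Ch_{Cl}\,Ch)_k$ extends uniquely to an invariant polynomial on $\h$.

We use two known facts about the case $q=0$. First, Theorem \ref{thm:char} holds for $\phi=\tau$ and $k\le n$ \cite[Theorem 3]{W}. Second, for $r$ large compared with $n$, the map induced by $\chi$ in cohomology is injective on polynomials of degree at most $n$ \cite[Section 5]{FFS}.

\subsection{The proof of Theorem \ref{thm:char}}
\begin{lemma}\label{lem:c}
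There is a formal series $c(x)=1+\cdots$ of normalized chains of $\C[x]$, with coefficients in $\C[u^{\pm1}]$, such that $(\bb+u\BB+\jj_x)c(x)=0$. It is homogeneous of degree $0$ if $x$ has degree $2$. For a scalar $\lambda$, the series $c(x+\lambda)-e^{-\lambda/u}c(x)$ is a boundary for $\bb+u\BB+\jj_x$.
\end{lemma}
\begin{proof}
Grade chains by their weight in $x$. In each positive weight the complex is acyclic for $\bb+u\BB$, by the Poincar\'e lemma. The operator $\jj_x$ raises the weight, squares to zero and anticommutes with $\bb+u\BB$. So $c$ can be constructed weight by weight, and a cycle is determined up to a boundary by its part of weight zero. The $0$-chain component $c_0$ of $c$ satisfies $u\,\dd c_0+c_0\,\dd x=0$, so it is $e^{-x/u}$. As $\jj_1=0$, the series $c(x+\lambda)$ is a cycle, and its part of weight zero is $e^{-\lambda/u}$.
\end{proof}

Consider the connection $\tilde\theta=\theta_0+s(\theta-\theta_0)$ with coefficients in $C^\bullet(L)\otimes\Omega^\bullet([0,1])$. Let $F$ be its curvature and $\delta$ the differential of the coefficients. The commutation rules of the appendix give
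\[
e^{-\jj_{\tilde\theta}}(\delta+\bb+u\BB)\,e^{\jj_{\tilde\theta}}=(\delta+\ad_{\tilde\theta})+(\bb+u\BB+\jj_F).
\]
The first bracket kills $c(F)$ by the Bianchi identity, and the second by Lemma \ref{lem:c}. So $\phi^r(e^{\jj_{\tilde\theta}}c(F))$ is closed. It is $\h$-basic because $\phi^r$ is. At $s=1$ it equals $ev_1(\phi^r)$. At $s=0$ it equals $\phi^r(c(F_0))$, because $\theta_0$ takes values in $\h$. Integrating over $s$, we get
\begin{equation}\label{eq:Q}
[ev_1(\phi^r)]=[\chi(Q)],\qquad Q(X,M)=\phi^r\bigl(c(X+M)\bigr).
\end{equation}

It remains to compute the invariant series $Q$ for $X\in\mathfrak t$ and diagonal $M$. The trace of $c(X+M)$ is a cycle for $\bb+u\BB+\jj_X$, and $\phi$ is cohomologous to $P(X)\tau$ in the Cartan complex of $\g_0$. Hence $Q=P(X)\,\tau^r(c(X+M))$.

The cocycle $\tau$ is the cocycle for $q=0$, composed with the trace map given by the supertrace $\int$ of the Clifford algebra. To see this, let $v_j''$ be the Clifford component of $v_j$ and $v''=\sum v_j''$. The Clifford factor of $G(s)$ is the Moyal factor of $e^{v_0''}\star\dots\star e^{v_k''}$ times $\exp\sum s_j\omega(v_j'',v'')$. The last exponential can be dropped, because $\omega(v_j'',v'')e^{v''}$ is a derivative and so has integral zero.

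Decompose $X''+M$ with respect to a system of orthogonal idempotents and apply Lemma \ref{lem:c}. This gives
\[
Q=P(X)\,Q_n(X')\,Ch_{Cl}(-X''/u)\,Ch(-M/u),
\]
where $Q_n(X')=\tau(c(X'))$ is computed in $\WA_{2n|0}$. Note that $Q_n(0)=\pm u^n$.

Now take $q=0$, $\phi=\tau$ and $r$ large. By \eqref{eq:Q} and the two facts quoted above, the degree $k$ part of $Q_n(X')\,Ch(-M/u)$ is proportional to $(\hat A\,Ch)_k$ for $k\le n$. Putting $X'=0$ determines the factor. Thus $Q_n(X')=\pm u^n\hat A(X'/u)$ in degrees at most $n$. For $n'>n$, the cocycle $\tau$ of $\WA_{2n'|0}$ restricts to $\pm u^{n'-n}$ times that of $\WA_{2n|0}$. So $Q_{n'}$ restricts to $\pm u^{n'-n}Q_n$, and the formula for $Q_n$ holds in all degrees. Comparing the coefficients of $u^{n+l-k}$ in \eqref{eq:Q} proves the theorem. \qed

\appendix
\section{Standard definitions}
\subsection{Hochschild chains}
The normalized chains of an algebra $A$ are $A\otimes(A/\C)^{\otimes k}$. For $c=f_0\otimes\dots\otimes f_k$ we put
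\begin{align*}
\bb c&=\sum_{i=0}^{k-1}(-1)^if_0\otimes\dots\otimes f_if_{i+1}\otimes\dots\otimes f_k+(-1)^kf_kf_0\otimes f_1\otimes\dots\otimes f_{k-1},\\
\BB c&=\sum_{i=0}^k(-1)^{ki}\,1\otimes f_i\otimes\dots\otimes f_k\otimes f_0\otimes\dots\otimes f_{i-1},\\
\jj_fc&=\sum_{i=0}^k(-1)^if_0\otimes\dots\otimes f_i\otimes f\otimes f_{i+1}\otimes\dots\otimes f_k .
\end{align*}
The operators $d$, $B$, $\iota_f$ on cochains are their transposes. The $\jj_f$ anticommute with $\BB$ and with each other. Moreover $\bb\jj_f+\jj_f\bb=-\ad_f$ and $[\ad_f,\jj_{f'}]=\jj_{[f,f']}$; compare \cite[Appendix A]{W}.

\subsection{Young's orthogonal form}
The module of a partition, or of a skew shape, has an orthonormal basis $v_U$ indexed by standard tableaux. The simple transpositions act by
\[
s_kv_U=\varrho^{-1}v_U+\sqrt{1-\varrho^{-2}}\;v_{s_kU},
\]
where $\varrho$ is the content of the box of $k+1$ minus that of the box of $k$. If $s_kU$ is standard, then $|\varrho|\geq2$. In an eigenvector of $s_k$, the coefficients of $v_U$ and $v_{s_kU}$ are then nonzero real multiples of each other. Any two standard tableaux are connected by such moves. So the symmetric vector of a horizontal strip and the alternating vector of a vertical strip can be chosen with all coefficients real and nonzero.

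\end{document}
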